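\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\prb}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathscr M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dw}{d_{\mathrm w}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Unif}{Unif}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\begin{document}

\title{\bf A short proof of Sanov-type large deviations\\ and conditional limit theorems for Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
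\small
We give short and self-contained proofs of two theorems of Fr\"uhwirth and Prochno: the large deviation principle for the empirical measure of a uniform random point in an Orlicz ball, and the limit theorem for such a point when it is conditioned to lie in a second Orlicz ball. Both follow from one pair of volume bounds. The upper bound is a finite covering by level sets of product densities, and the lower bound is the weak law of large numbers. No large deviation theorem is invoked, not even Sanov's. The argument also shows that the growth assumption in the conditional limit theorem can be dropped and that its critical radius is sharp.
\end{abstract}

\section{Introduction \& Main results}

Pick a point at random from the Euclidean sphere of radius $\sqrt n$ in $\R^n$. When $n$ is large, its first $k$ coordinates behave like independent standard Gaussians. This is the Poincar\'e--Maxwell--Borel lemma, whose history is told in \cite{DF}. Versions for $\ell_p$-spheres, with a limiting density proportional to $e^{-|x|^p/p}$, can be found in \cite{NR,RR}, and Johnston and Prochno \cite{JP} extended the lemma to Orlicz balls. Kim and Ramanan \cite{KR} discovered a conditional form: if $q<p$, then a random point of an $\ell_p$-sphere which is forced to have a small $\ell_q$-norm resembles a random point of an $\ell_q$-sphere. They derived this from a large deviation principle (LDP) for the empirical measure of the coordinates.

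Fr\"uhwirth and Prochno \cite{FP} proved both the LDP and the conditional limit theorem for Orlicz balls, building on the link with Gibbs measures developed in \cite{KP}. For the LDP, they compute a limiting log-Laplace functional on $C_b(\R)$ by exponential tilting and the central limit theorem. They differentiate it using an implicit function theorem in Banach spaces, identify its Legendre transform, and apply an infinite-dimensional G\"artner--Ellis theorem. The conditional limit theorem then requires the LDP in a finer topology, the Gibbs conditioning principle, a Lagrange multiplier description of entropy maximizers, and the main result of \cite{JP}.

Two other works treat related models. Nam \cite{Nam} studied microcanonical ensembles with several unbounded constraints, under growth and regularity conditions that Orlicz functions need not satisfy. Closest to our method is the recent LDP of Matzberger and Prochno \cite{MP} for Lorentz balls, which is obtained by bounding restricted volumes in terms of entropy. Their upper bound combines a change of measure to exponential random variables with Sanov's theorem, a truncation of the tilt and a Laplace upper bound. It uses that the first moment is weakly continuous on the constraint set, which fails for Orlicz functions of linear growth.

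In this note, we prove the two theorems of \cite{FP} using only Jensen's inequality, Prokhorov's theorem, the weak law of large numbers and basic measure theory. Two observations make this possible. First, a probability density on $\R^n$ can exceed $e^{-nt}$ only on a set of volume at most $e^{nt}$. We apply this to products of densities with \emph{Cauchy tails}. Their logarithms are negligible against every Orlicz function, so the associated functionals are weakly continuous on the constraint set, and compactness alone gives the upper bound. Second, the argument is the same for an intersection of Orlicz balls as for a single ball. The conditioned point is uniform on such an intersection, so no conditioning principle is needed.

The individual ingredients are not new. Entropy as an exponential growth rate of volume goes back to Boltzmann; see Lanford \cite{La}. Lemma~\ref{LemVar} is a form of the Donsker--Varadhan formula \cite{DV}, and the covering is the usual one for compact sets \cite[Section 4.5]{DZ}. The lower bound is the typical set argument of information theory \cite[Chapter 8]{CT}. Its combination with a dilation, and the passage from restricted volumes to the LDP, are as in \cite[Section 3]{MP}. Proposition~\ref{PropPMB} uses the standard argument from \cite[Proposition 2.2]{Sz}. All of these steps are proved below.

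\subsection{Main results}

An \emph{Orlicz function} is an even convex function $V:\R\to[0,\infty)$ that vanishes at $0$ and nowhere else. For $R>0$ and $\alpha<0$, the corresponding Orlicz ball and Gibbs measure are
\[
\B_R^{n,V}:=\Big\{x\in\R^n:\sum_{i=1}^nV(x_i)\le Rn\Big\},
\qquad
\mu_{V,\alpha}(dx):=\frac{e^{\alpha V(x)}}{Z_V(\alpha)}\,dx,
\qquad
Z_V(\alpha):=\int_\R e^{\alpha V(x)}\,dx .
\]
Let $\M_1(\R)$ be the space of Borel probability measures on $\R$ with the weak topology. The symbol $\dw$ stands for any metric inducing weak convergence, on $\R$ or on $\R^k$. We write $m_f(\mu):=\int f\,d\mu$, and $H(\cdot|\cdot)$ is the relative entropy. For an Orlicz function $W$, the space $\M_1^W(\R):=\{\mu\in\M_1(\R):m_W(\mu)<\infty\}$ carries the metric
\[
d_W(\mu,\nu):=\dw(\mu,\nu)+|m_W(\mu)-m_W(\nu)|.
\]
The empirical measure of $x\in\R^n$ is $L_x:=\frac1n\sum_{i=1}^n\delta_{x_i}$. Finally, $\alpha_V(R)$ is the unique $\alpha<0$ with $m_V(\mu_{V,\alpha})=R$; see Lemma~\ref{LemGibbs}.

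The first result is the Sanov-type theorem of \cite{FP}.

\begin{thmalpha}\label{ThmA}
Let $V$ be an Orlicz function, $R\in(0,\infty)$ and $X^n\sim\Unif(\B_R^{n,V})$. There is exactly one $\overline\alpha<0$, namely $\overline\alpha=\alpha_V(R)$, for which $(L_{X^n})_{n\in\N}$ satisfies an LDP in $\M_1(\R)$ with the good rate function
\[
\I_V(\mu)=
\begin{cases}
H(\mu|\mu_{V,\overline\alpha})+\overline\alpha\,[m_V(\mu)-R] & :\ m_V(\mu)\le R,\\
\infty & :\ m_V(\mu)>R.
\end{cases}
\]
This function is strictly convex where it is finite. If $W$ is an Orlicz function with $V(x)/W(x)\to\infty$ as $|x|\to\infty$, then the same LDP holds in $(\M_1^W(\R),d_W)$.
\end{thmalpha}

For $k\le n$, let $\lambda^{(n,k)}_{R,V}$ be the law of the first $k$ coordinates of a uniform point in $\B_R^{n,V}$. Let $\widehat\lambda^{(R,k)}_{n,V_1|V_2}$ be the law of the first $k$ coordinates of a uniform point in $\B_1^{n,V_1}$, conditioned to lie in $\B_R^{n,V_2}$. The second result contains the conditional limit theorem of \cite{FP}.

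\begin{thmalpha}\label{ThmB}
Let $V_1,V_2$ be Orlicz functions and $k\in\N$. For every $R\in(0,\infty)$, the iterated limit
\[
\Delta(R):=\lim_{\eps\downarrow0}\lim_{n\to\infty}
\dw\Big(\widehat\lambda^{(R+\eps,k)}_{n,V_1|V_2},\lambda^{(n,k)}_{R,V_2}\Big)
\]
exists, and it is zero if and only if $m_{V_1}\big(\mu_{V_2,\alpha_{V_2}(R)}\big)\le1$. Suppose in addition that
\begin{equation}\label{EqInt}
\int_\R V_1(x)e^{\alpha V_2(x)}\,dx<\infty\qquad\text{for all }\alpha<0 .
\end{equation}
Then this moment equals $1$ for exactly one radius $\overline R\in(0,\infty)$, and $\Delta(R)=0$ if and only if $0<R\le\overline R$.
\end{thmalpha}

\begin{rem}
In \cite{FP}, it is shown that $\Delta(R)=0$ for $0<R\le\overline R$, with the same $\overline R$, assuming both \eqref{EqInt} and $V_1(x)/V_2(x)\to\infty$ as $|x|\to\infty$. By Theorem~\ref{ThmB}, the latter assumption is not needed and the range of radii cannot be enlarged.
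\end{rem}

\section{Notation and Preliminaries}

\subsection{Notation}

Lebesgue measure on $\R^n$ is denoted by $\vol_n$, and $C_b$ stands for the bounded continuous functions. We write $U=o(V)$ if $U(x)/V(x)\to0$ as $|x|\to\infty$, and we set $\log0=\sup\emptyset=-\infty$. The map $x\mapsto L_x$ is continuous for $\dw$ and for $d_W$, so all sets measured below are Borel.

\subsection{Orlicz functions \& Gibbs measures}

An Orlicz function $V$ is continuous, and convexity gives $V(sx)\le sV(x)$ for $0\le s\le1$. Hence $V$ is a strictly increasing function of $|x|$, and $V(x)\ge V(1)|x|$ for $|x|\ge1$. In particular, $Z_V(\alpha)<\infty$ for all $\alpha<0$.

\begin{lem}\label{LemGibbs}
Let $V,W$ be Orlicz functions with $\int_\R We^{\alpha V}dx<\infty$ for all $\alpha<0$; this always holds for $W=V$. Then $\phi(\alpha):=m_W(\mu_{V,\alpha})$ is an increasing bijection from $(-\infty,0)$ onto $(0,\infty)$.
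\end{lem}

\begin{proof}
We have $V\le\delta^{-1}e^{\delta V}$ for every $\delta>0$. This proves the claim about $W=V$ and allows us to differentiate under the integral sign. If $\xi,\xi'$ are independent with law $\mu_{V,\alpha}$, we get
\[
\phi'(\alpha)=\operatorname{Cov}\big(V(\xi),W(\xi)\big)
=\tfrac12\,\E\big[(V(\xi)-V(\xi'))(W(\xi)-W(\xi'))\big]>0,
\]
because $V$ and $W$ are both strictly increasing in $|x|$. Now fix $r>0$. The density of $\mu_{V,\alpha}$ is at most $1/Z_V(\alpha)$, and $Z_V(\alpha)\ge2re^{\alpha V(r)}$. Therefore,
\[
W(r)\Big(1-\frac{2r}{Z_V(\alpha)}\Big)\le\phi(\alpha)
\le W(r)+\frac1{2r}\int_{|x|>r}W(x)\,e^{\alpha(V(x)-V(r))}\,dx .
\]
The left-hand side tends to $W(r)$ as $\alpha\uparrow0$, since $Z_V(\alpha)\to\infty$. The right-hand side tends to $W(r)$ as $\alpha\to-\infty$, by dominated convergence. As $r$ is arbitrary, $\phi(0-)=\infty$ and $\phi(-\infty)=0$.
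\end{proof}

\subsection{Large deviations and entropy}

Random elements $\xi_n$ of a metric space satisfy an LDP with good rate function $\I$ if $\I$ takes values in $[0,\infty]$, has compact sublevel sets, and
\[
\limsup_{n\to\infty}\frac1n\log\prb[\xi_n\in F]\le-\inf_F\I,
\qquad
\liminf_{n\to\infty}\frac1n\log\prb[\xi_n\in G]\ge-\inf_G\I
\]
for all closed $F$ and all open $G$. Taking the whole space for $F$ shows that $\inf\I=0$.

The relative entropy is $H(\mu|\nu):=\int\log\frac{d\mu}{d\nu}\,d\mu$ if $\mu\ll\nu$, and $H(\mu|\nu):=\infty$ otherwise. Since $s\log s$ is bounded below, the negative part of the integrand is $\mu$-integrable. Since $s\log s$ is strictly convex, $H(\cdot|\nu)$ is strictly convex where finite, and by Jensen's inequality it is nonnegative and vanishes only at $\nu$.

Let $\mu$ have a finite first moment. Its entropy is $h(\mu):=-\int\log p\,d\mu$ if $\mu$ has a Lebesgue density $p$, and $h(\mu):=-\infty$ otherwise. If $U$ is a continuous $\mu$-integrable function and $e^{-U}$ is a probability density, then the identity $-\log p=U-\log(pe^U)$ gives
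\begin{equation}\label{EqEntropy}
h(\mu)=m_U(\mu)-H\big(\mu\,\big|\,e^{-U}dx\big).
\end{equation}
One admissible choice is the Cauchy distribution,
\[
\gamma(dx):=e^{-U_0(x)}\,dx,\qquad U_0(x):=\log\big(\pi(1+x^2)\big).
\]
It shows that $h$ is well defined with values in $[-\infty,\infty)$, and strictly concave where finite.

\subsection{The constraint set}\label{SecK}

Given Orlicz functions $V_1,\dots,V_\ell$ and radii $R_1,\dots,R_\ell\in(0,\infty)$, put
\[
K:=\big\{\mu\in\M_1(\R):m_{V_j}(\mu)\le R_j\text{ for }j=1,\dots,\ell\big\},
\qquad
D_n:=\bigcap_{j=1}^\ell\B_{R_j}^{n,V_j}=\{x\in\R^n:L_x\in K\}.
\]
The set $D_n$ is a bounded neighbourhood of the origin, and the measures in $K$ have finite first moments. We shall need $\ell=1$ for Theorem~\ref{ThmA} and $\ell\le2$ for Theorem~\ref{ThmB}.

\begin{lem}\label{LemK}
The set $K$ is convex and compact. If $U:\R\to\R$ is continuous and $U=o(V_1)$, then $m_U$ is finite and continuous on $K$.
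\end{lem}

\begin{proof}
Convexity is clear. Each $m_{V_j}=\sup_{c>0}m_{\min(V_j,c)}$ is lower semicontinuous, so $K$ is closed. It is tight because $\mu(\{|x|>r\})\le R_1/V_1(r)$ for $\mu\in K$, and so it is compact by Prokhorov's theorem. For $\delta>0$, we have $|U|\le\delta V_1$ outside a compact interval. Multiplying $U$ by a continuous cut-off gives $f\in C_b(\R)$ with $|U-f|\le\delta V_1$ everywhere. Then $|m_U-m_f|\le\delta R_1$ on $K$, so $m_U$ is a uniform limit of continuous functions on $K$.
\end{proof}

\section{Proof of Theorem \ref{ThmA}}

Let $K$ and $D_n$ be as in Section~\ref{SecK}. Our test densities are the functions $e^{-U}$ with $U$ in
\[
\mathscr U:=\Big\{U:\R\to\R\text{ continuous}\ :\ U=o(V_1),\ \int_\R e^{-U(x)}\,dx=1\Big\}.
\]
Since $V_1$ grows at least linearly, $U_0\in\mathscr U$.

\begin{lem}\label{LemVar}
For every $\mu\in K$,
\[
h(\mu)=\inf_{U\in\mathscr U}m_U(\mu).
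\]
Consequently, $h$ is upper semicontinuous on $K$ and has a unique maximizer $\nu_K\in K$, and $h(\nu_K)$ is finite.
\end{lem}

\begin{proof}
The inequality $\le$ follows from \eqref{EqEntropy}. For a bounded Borel function $f$, put
\[
\Phi(f):=m_f(\mu)-\log\int e^f\,d\gamma .
\]
If $f$ is continuous, then $U:=U_0-f+\log\int e^fd\gamma$ belongs to $\mathscr U$, and $m_U(\mu)=m_{U_0}(\mu)-\Phi(f)$. By \eqref{EqEntropy} for $U_0$, it remains to show that $\sup_{f\in C_b(\R)}\Phi(f)\ge H(\mu|\gamma)$.

Every bounded Borel function is the $(\mu+\gamma)$-almost everywhere limit of uniformly bounded continuous functions. By dominated convergence, we may thus take the supremum over all bounded Borel $f$. If $\mu(A)>0=\gamma(A)$ for some Borel set $A$, then $\Phi(c\mathbf 1_A)=c\mu(A)\to\infty$ as $c\to\infty$. Otherwise, let $f_c$ be $\log\frac{d\mu}{d\gamma}$ truncated to $[-c,c]$. Then $e^{f_c}\le\frac{d\mu}{d\gamma}+e^{-c}$, so
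\[
\Phi(f_c)\ge m_{f_c}(\mu)-\log(1+e^{-c})\longrightarrow H(\mu|\gamma)\qquad\text{as }c\to\infty,
\]
by monotone convergence for the positive and negative parts. This proves the formula.

By Lemma~\ref{LemK}, $h$ is now an infimum of continuous functions on a compact set. So it is upper semicontinuous and attains its maximum. The maximum is finite because $K$ contains the uniform distribution on a short interval around $0$. The maximizer is unique by strict concavity.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{PropLDP}
Let $Y^n\sim\Unif(D_n)$. Then $(L_{Y^n})_{n\in\N}$ satisfies an LDP in $K$ with the good rate function $h(\nu_K)-h$.
\end{proposition}

\begin{proof}
For a Borel set $A\subseteq K$, let $v_n(A):=\vol_n(\{x\in\R^n:L_x\in A\})$. We claim that
\begin{equation}\label{EqVol}
\limsup_{n\to\infty}\frac1n\log v_n(F)\le\sup_Fh
\qquad\text{and}\qquad
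\liminf_{n\to\infty}\frac1n\log v_n(G)\ge\sup_Gh
\end{equation}
whenever $F$ is closed in $K$ and $G$ is open in $K$. This suffices. Indeed, the choice $F=G=K$ gives $\frac1n\log v_n(K)\to h(\nu_K)$, and $\prb[L_{Y^n}\in A]=v_n(A)/v_n(K)$. The rate function is good because it is lower semicontinuous on a compact space.

\smallskip
\emph{Upper bound.} Let $t>\sup_Fh$. The sets $\{\mu\in K:m_U(\mu)<t\}$, $U\in\mathscr U$, are open in $K$ by Lemma~\ref{LemK} and cover $F$ by Lemma~\ref{LemVar}. Since $F$ is compact, finitely many of them, say $N$, cover $F$. The inequality $m_U(L_x)<t$ says that the probability density $\prod_{i=1}^ne^{-U(x_i)}$ exceeds $e^{-nt}$ at $x$, and this happens on a set of volume at most $e^{nt}$. Hence
\[
v_n(F)\le Ne^{nt}\qquad\text{for all }n\in\N .
\]

\emph{Lower bound.} Let $\mu\in G$ and $-\infty<t<h(\mu)$. For $0<s<1$, the image $\mu_s$ of $\mu$ under $x\mapsto sx$ satisfies $m_{V_j}(\mu_s)\le sR_j$ and $h(\mu_s)=h(\mu)+\log s$, and $\mu_s\to\mu$ as $s\uparrow1$. Replacing $\mu$ by $\mu_s$ with $s$ close to $1$, we may assume that $m_{V_j}(\mu)<R_j$ for all $j$. Let $p$ be the density of $\mu$. As $h(\mu)$ is finite, $\log p$ is $\mu$-integrable.

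There are $f_1,\dots,f_q\in C_b(\R)$ and $\delta>0$ such that $G$ contains all $\nu\in K$ with $\max_{i}|m_{f_i}(\nu)-m_{f_i}(\mu)|<\delta$. The weak law of large numbers for the finitely many functions $f_i$, $V_j$ and $\log p$ shows that
\[
T_n:=\Big\{x\in\R^n:L_x\in G,\ \prod_{i=1}^np(x_i)\le e^{-nt}\Big\}
\]
satisfies $\mu^{\otimes n}(T_n)\to1$. On the other hand, $\mu^{\otimes n}(T_n)\le e^{-nt}v_n(G)$. So $v_n(G)\ge\frac12e^{nt}$ for all large $n$, and \eqref{EqVol} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Take $K=\{\mu:m_V(\mu)\le R\}$, so that $D_n=\B_R^{n,V}$. For $\alpha<0$ and $\mu\in K$, identity \eqref{EqEntropy} with $U=\log Z_V(\alpha)-\alpha V$ reads
\begin{equation}\label{EqRate}
J_\alpha(\mu):=H(\mu|\mu_{V,\alpha})+\alpha\,[m_V(\mu)-R]=\log Z_V(\alpha)-\alpha R-h(\mu).
\end{equation}
Both summands of $J_\alpha$ are nonnegative on $K$. For $\alpha=\overline\alpha:=\alpha_V(R)$, both vanish at $\mu=\mu_{V,\overline\alpha}$. Hence
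\begin{equation}\label{EqMax}
\nu_K=\mu_{V,\alpha_V(R)}
\end{equation}
and $J_{\overline\alpha}=h(\nu_K)-h$. This is the rate function of Proposition~\ref{PropLDP}, and it is strictly convex where finite. No other $\alpha$ gives a rate function, since by \eqref{EqRate} and \eqref{EqMax},
\[
\inf_KJ_\alpha=J_\alpha(\nu_K)=H(\mu_{V,\overline\alpha}|\mu_{V,\alpha})>0\qquad\text{for }\alpha\ne\overline\alpha .
\]

All $L_{X^n}$ lie in $K$. So the LDP in $K$ is also an LDP in any metric space that contains $K$ as a topological subspace, with the rate function extended by $\infty$: simply intersect open and closed sets with $K$. One such space is $\M_1(\R)$. If $W=o(V)$, then $(\M_1^W(\R),d_W)$ is another, because $m_W$ is finite and weakly continuous on $K$ by Lemma~\ref{LemK}.
\end{proof}

\section{Proof of Theorem \ref{ThmB}}

Proposition~\ref{PropLDP} yields a Poincar\'e--Maxwell--Borel lemma for every intersection $D_n$.

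\begin{proposition}\label{PropPMB}
Let $Y^n\sim\Unif(D_n)$ and $k\in\N$. Then the law of $(Y^n_1,\dots,Y^n_k)$ converges weakly to $\nu_K^{\otimes k}$ as $n\to\infty$.
\end{proposition}

\begin{proof}
The good rate function $h(\nu_K)-h$ vanishes only at $\nu_K$, so its infimum over any closed set not containing $\nu_K$ is positive. Thus $L_{Y^n}\to\nu_K$ in probability. For $f\in C_b(\R^k)$, the map $\mu\mapsto\int f\,d\mu^{\otimes k}$ is bounded and continuous, and therefore
\[
\frac1{n^k}\sum_{i_1,\dots,i_k=1}^n\E f(Y^n_{i_1},\dots,Y^n_{i_k})
=\E\int f\,dL_{Y^n}^{\otimes k}\longrightarrow\int f\,d\nu_K^{\otimes k}.
\]
Since $D_n$ is invariant under permutations of the coordinates, each term with distinct indices equals $\E f(Y^n_1,\dots,Y^n_k)$. The other terms are bounded by $\|f\|_\infty$ and make up a proportion of at most $k^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
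For $r>0$, let $\nu_r$ be the maximizer of $h$ on
\[
K_r:=\{\mu\in\M_1(\R):m_{V_1}(\mu)\le1,\ m_{V_2}(\mu)\le r\}.
\]
Put $\sigma_R:=\mu_{V_2,\alpha_{V_2}(R)}$, which by \eqref{EqMax} is the maximizer of $h$ on $\{m_{V_2}\le R\}$. A uniform point in $\B_1^{n,V_1}$ conditioned to lie in $\B_{R+\eps}^{n,V_2}$ is uniform on the intersection of these balls. Proposition~\ref{PropPMB}, applied to this intersection and to $\B_R^{n,V_2}$, gives for every $\eps>0$
\[
\lim_{n\to\infty}\dw\Big(\widehat\lambda^{(R+\eps,k)}_{n,V_1|V_2},\lambda^{(n,k)}_{R,V_2}\Big)
=\dw\big(\nu_{R+\eps}^{\otimes k},\sigma_R^{\otimes k}\big).
\]

For $\eps\le1$, the measures $\nu_{R+\eps}$ lie in the compact set $K_{R+1}$ and satisfy $h(\nu_{R+\eps})\ge h(\nu_R)$. Any limit point as $\eps\downarrow0$ belongs to $\bigcap_{\delta>0}K_{R+\delta}=K_R$. By upper semicontinuity its entropy is at least $h(\nu_R)$, so it equals $\nu_R$. Hence $\nu_{R+\eps}\to\nu_R$, and
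\[
\Delta(R)=\dw\big(\nu_R^{\otimes k},\sigma_R^{\otimes k}\big).
\]
Since $\sigma_R$ maximizes $h$ on a set containing $K_R$, we have $\nu_R=\sigma_R$ if and only if $\sigma_R\in K_R$, that is, if and only if $m_{V_1}(\sigma_R)\le1$.

Finally, assume \eqref{EqInt}. By Lemma~\ref{LemGibbs} with $(V,W)=(V_2,V_2)$ and with $(V,W)=(V_2,V_1)$, the map $R\mapsto m_{V_1}(\sigma_R)$ is an increasing bijection of $(0,\infty)$. The radius $\overline R$ is the preimage of $1$.
\end{proof}

\begin{rem}
The same proof locates the other end of the phase transition described in \cite{FP}. By \eqref{EqMax}, the measure $\tau:=\mu_{V_1,\alpha_{V_1}(1)}$ maximizes $h$ on $\{m_{V_1}\le1\}\supseteq K_R$. Therefore,
\[
\lim_{\eps\downarrow0}\lim_{n\to\infty}\dw\Big(\widehat\lambda^{(R+\eps,k)}_{n,V_1|V_2},\lambda^{(n,k)}_{1,V_1}\Big)
=\dw\big(\nu_R^{\otimes k},\tau^{\otimes k}\big)
\]
vanishes if and only if $R\ge m_{V_2}(\tau)$. In \cite[Section 4]{FP}, it is shown to vanish when $V_2=o(V_1)$ and $R\ge\sup\{m_{V_2}(\mu):m_{V_1}(\mu)\le1\}$.
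\end{rem}

\end{document}
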